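\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\lcm}{lcm}
\title[Theta function identities modulo $2$]{A short proof of the Hong--Zhang classification of theta function identities modulo $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f_m$ be the sum of $q^n$ over all $n\geq 0$ for which $mn+1$ is a square. Hong and Zhang determined all triples with $f_a\equiv f_bf_c\pmod 2$, using Weber's theorem on primes represented by quadratic forms and a finite search. We give a short proof that needs neither. One such congruence implies a conjugate congruence for each unit modulo $\lcm(a,b,c)$, and the first terms of the conjugates determine the triple. We also prove by two involutions that the listed identities hold.
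\end{abstract}
\maketitle

\section{Introduction and Statement of Results}
Write $(q;q)_\infty=\prod_{n\geq1}(1-q^n)$, and for a positive integer $m$ put
$$f_m(q):=\sum_{\substack{n\geq 0\\ mn+1\text{ is a square}}}q^n.$$
Reduced modulo $2$, the classical expansions of Euler and Jacobi read $(q;q)_\infty\equiv f_{24}$ and $(q;q)_\infty^3\equiv f_8$. They lead to multiplicative relations such as $f_8\equiv f_{12}f_{24}$. Hong and Zhang \cite{HZ} found every relation of this shape, and this note gives a simpler proof of their result.

\begin{theorem}[Hong--Zhang]\label{thm:main}
Let $a,b,c$ be positive integers. Then $f_a\equiv f_bf_c\pmod 2$ if and only if, up to the order of $b$ and $c$, the triple $(a,b,c)$ is
$$(2n,4n,4n)\quad\text{or}\quad(4n,8n,8n)$$
with $n$ odd, or is one of
\begin{gather*}
(4,6,12),\ (6,8,24),\ (8,12,24),\ (10,12,60),\\
(15,24,40),\ (16,24,48),\ (20,24,120),\ (21,24,168).
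\end{gather*}
\end{theorem}

The question arose from the parity of the partition function $p(n)$. Ballantine and Merca \cite{BM} considered the pairs $(a,b)$ such that, for every $n\geq0$,
\begin{equation}\label{eq:BM}
\sum_{\substack{0\leq k\leq n\\ ak+1\text{ is a square}}}p(n-k)\ \text{ is odd}\quad\Longleftrightarrow\quad bn+1\text{ is a square}.
\end{equation}
They established \eqref{eq:BM} for seven pairs and conjectured that there are no more. The sums on the left have generating function $f_a/(q;q)_\infty$, so \eqref{eq:BM} says that $f_a\equiv f_bf_{24}\pmod 2$. Theorem \ref{thm:main} therefore contains their conjecture, which was first proved in \cite{HZ}.

\begin{corollary}
The pairs satisfying \eqref{eq:BM} are exactly
$$(6,8),\ (8,12),\ (12,24),\ (15,40),\ (16,48),\ (20,120),\ (21,168).$$
\end{corollary}

Our proof places $f_m$ in the family of series
$$\theta_{m,w}(q):=\sum_{\substack{x\geq1\\ x^2\equiv w^2\ (\mathrm{mod}\ m)}}q^{x^2/m},\qquad\text{so that}\quad \theta_{m,1}=q^{1/m}f_m.$$

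\begin{proposition}\label{prop:conj}
Suppose that $f_a\equiv f_bf_c\pmod 2$. Then $1/a=1/b+1/c$, and for every integer $w$ coprime to $abc$ we have
\begin{equation}\label{eq:conj}
\theta_{a,w}\equiv\theta_{b,w}\,\theta_{c,w}\pmod 2.
\end{equation}
\end{proposition}

The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{HZ}. With $d=\gcd(b,c)$, it uses primes inert in $\mathbb Q(\sqrt{-bc})$ to show that $1/a=1/b+1/c$ and that $(b+c)/d$ divides $24$. When $b\neq c$, it then bounds $d$ by Weber's theorem on primes represented by a binary quadratic form with congruence conditions on the variables. The remaining triples are settled by a computation that is not displayed.

The use of inert primes is Hong and Zhang's idea, and Lemma \ref{lem:24} below is a version of their Proposition 3.1 with a shorter proof. What we add is \eqref{eq:conj}. A suitable choice of $w$ makes the term $x=2$ or $x=3$ appear in $\theta_{a,w}$, and the product on the right can supply so small a term in very few ways. This replaces both Weber's theorem and the search. The only outside results needed for Theorem \ref{thm:main} are quadratic reciprocity and Dirichlet's theorem that every reduced residue class contains infinitely many primes. Each is used once, and both are also needed in \cite{HZ}.

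Two other ideas have precedents. Multiplying the residue classes of characteristic $2$ theta series by a unit appears, for odd moduli and another purpose, in work of Monsky \cite{Monsky}. Our proof that the listed identities hold follows the pattern of Zagier's proof of the two squares theorem \cite{Zagier}, which compares the fixed points of two involutions. The sporadic identities themselves are classical or come from \cite{BM}.

Section \ref{sec:conj} proves Proposition \ref{prop:conj}, and Section \ref{sec:main} proves both directions of Theorem \ref{thm:main}.

\section{Proof of Proposition \ref{prop:conj}}\label{sec:conj}
From now on we write
$$L=\lcm(a,b,c),\qquad A=L/a,\qquad B=L/b,\qquad C=L/c.$$
Recall that a unit modulo $m$ lifts to a unit modulo any multiple of $m$.

\begin{proof}[Proof of Proposition \ref{prop:conj}]
Put $t=q^{1/L}$ and $\delta=B+C-A$. Multiplying the hypothesis by $t^{B+C}$ gives
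\begin{equation}\label{eq:start}
\sum_{x^2\equiv1\ (a)}t^{Ax^2+\delta}=\sum_{\substack{y^2\equiv1\ (b)\\ z^2\equiv1\ (c)}}t^{By^2+Cz^2}\qquad\text{in }\mathbb F_2[[t]],
\end{equation}
where $x,y,z$ run over positive integers.

Choose a unit $u$ modulo $4BCL$ with $uw\equiv1\pmod L$. By quadratic reciprocity, the Kronecker symbol $\chi=\big(\frac{-4BC}{\cdot}\big)$ is a character modulo $4BC$ with $\chi(-1)=-1$. So $\chi$ equals $-1$ at one of $u$ and $-u$. Dirichlet's theorem now gives a prime $p>|\delta|$, not dividing $2L$, with
$$pw\equiv\pm1\pmod L,\qquad \left(\frac{-BC}{p}\right)=-1.$$
By the first condition, for any $m\mid L$ we have $(py)^2\equiv1\pmod m$ if and only if $y^2\equiv w^2\pmod m$. By the second, $p\mid By^2+Cz^2$ if and only if $p$ divides both $y$ and $z$. Keeping the terms of \eqref{eq:start} whose exponent is divisible by $p$, we therefore obtain
\begin{equation}\label{eq:extract}
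\sum_{\substack{x^2\equiv1\ (a)\\ p\,\mid\, Ax^2+\delta}}t^{Ax^2+\delta}=\theta_{b,w}(q^{p^2})\,\theta_{c,w}(q^{p^2})\qquad\text{in }\mathbb F_2[[t]].
\end{equation}

The right side is a product of nonzero series, so some $x$ occurs on the left. Then $x+ap$ occurs too. The right side is a series in $t^{p^2}$, so $p^2$ divides the difference $Lp(2x+ap)$ of these two exponents. Hence $p\mid x$, and so $p\mid\delta$. As $p>|\delta|$, we get $\delta=0$, that is, $1/a=1/b+1/c$. The left side of \eqref{eq:extract} is now $\theta_{a,w}(q^{p^2})$, which proves \eqref{eq:conj}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
In the first three subsections we assume that $f_a\equiv f_bf_c\pmod2$. We have $A=B+C$ by Proposition \ref{prop:conj}, and $\gcd(A,B,C)=1$ by the definition of $L$. Thus $A,B,C$ are pairwise coprime divisors of $L$. Writing $L=eABC$, we get
$$(a,b,c)=(eBC,\ eAC,\ eAB).$$
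Every term on the left of \eqref{eq:conj} must occur on the right. So if $w$ is coprime to $L$ and $x\geq1$ satisfies $x^2\equiv w^2\pmod a$, then there are positive integers $y,z$ with
\begin{equation}\label{eq:term}
Ax^2=By^2+Cz^2,\qquad y^2\equiv w^2\pmod b,\qquad z^2\equiv w^2\pmod c.
\end{equation}
We shall use this only for $x=1,2,3$.

\subsection{A bound on $A$.}
\begin{lemma}\label{lem:24}
We have $A\mid24$. If $3\mid A$ then $3\nmid a$, and if $2\mid A$ then $16\nmid aA$.
\end{lemma}
\begin{proof}
Let $\ell$ be a prime factor of $A$, and let $\ell^j$ be the exact power of $\ell$ in $L=aA$. All three claims follow if $\ell^j\mid24$. Suppose not, and choose $w\equiv1\pmod{L/\ell^j}$ with
$$w\equiv\begin{cases}1+\ell^{j-1}\pmod{\ell^j}&\text{if $\ell$ is odd (so $\ell\geq5$ or $j\geq2$),}\\ 1+2^{j-2}\pmod{2^j}&\text{if $\ell=2$ (so $j\geq4$).}\end{cases}$$
Then $w$ is coprime to $L$, and $w^2-1$ is divisible by $L/\ell$ but not by $L$. As $a$ divides $L/\ell$, we may take $x=1$ in \eqref{eq:term}. Since $A=B+C$, this forces $y=z=1$. Thus $b$ and $c$ also divide $w^2-1$, and hence so does $L$, a contradiction.
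\end{proof}

\subsection{A bound on $e$.}
\begin{lemma}\label{lem:small}
Let $\ell$ be a prime that divides $A$ but not $a$. After interchanging $b$ and $c$ if necessary, there is an integer $y$ coprime to $b$, with $1\leq y<\ell$, such that
$$eC\mid \ell^2-y^2\qquad\text{and}\qquad y^2+\frac{A(\ell^2-y^2)}{C}\ \text{ is a square}.$$
\end{lemma}
\begin{proof}
Choose $w\equiv\ell\pmod a$ coprime to $L$, and take $x=\ell$ in \eqref{eq:term}. Then $y$ is coprime to $b$ and $z$ is coprime to $c$, so neither equals $\ell$. As $\ell^2$ is a weighted average of $y^2$ and $z^2$, one of $y,z$ is less than $\ell$, say $y$. Since $eC$ divides both $a$ and $b$, we have $\ell^2\equiv w^2\equiv y^2\pmod{eC}$. Finally, substituting $B=A-C$ in \eqref{eq:term} gives $z^2=y^2+A(\ell^2-y^2)/C$.
\end{proof}

\subsection{The list is complete.}
Recall that $A\mid24$, that $C<A$, and that $\gcd(A,C)=1$.

\smallskip
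\textbf{Case 1}: $a$ is odd. Then $B$ and $C$ are odd, so $A$ is even. Lemma \ref{lem:small} with $\ell=2$ has $y=1$, so $eC\mid3$ and $1+3A/C$ is a square.

If $C=1$, the values $A=2,4,6,8,12,24$ give $7,13,19,25,37,73$. So $A=8$ and $e\in\{1,3\}$, and the triple is $(7,8,56)$ or $(21,24,168)$. The first is impossible, because the term $q^1$ occurs in $f_8$ but in neither $f_7$ nor $f_{56}$.

If $C=3$, then $e=1$, $A\in\{4,8\}$ and $1+A$ is a square. So $A=8$, and the triple is $(15,24,40)$.

\smallskip
\textbf{Case 2}: $a$ is even and $3\mid A$. By Lemma \ref{lem:24}, we may apply Lemma \ref{lem:small} with $\ell=3$. If $y=2$, then $b=eAC$ is odd and $C\mid5$, so $A=3$ and $C=1$; but $4+3\cdot5=19$ is not a square. Hence $y=1$, $eC\mid8$, and $1+8A/C$ is a square. An even $C$ would force $A=3$ and $C=2$, giving the nonsquare $13$. So $C=1$, and the values $A=3,6,12,24$ give $25,49,97,193$. Thus $A=3$ or $A=6$.

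If $A=3$, the triple is $(2e,3e,6e)$ with $e\mid8$. Here $e\neq1$, because $q^1$ occurs in $f_3$ but in neither $f_2$ nor $f_6$. This leaves $(4,6,12)$, $(8,12,24)$ and $(16,24,48)$.

If $A=6$, the triple is $(5e,6e,30e)$ with $e\mid 8$. Here $e\neq1$ as $a$ is even, and $e\neq8$ by Lemma \ref{lem:24}. This leaves $(10,12,60)$ and $(20,24,120)$.

\smallskip
\textbf{Case 3}: $a$ is even and $3\nmid A$. By Lemma \ref{lem:24}, $A$ is a power of $2$ and $16\nmid aA$. So either $A=2$ and the triple is $(2n,4n,4n)$ or $(4n,8n,8n)$ with $n$ odd, or $A=4$ and, up to the order of $b$ and $c$, the triple is $(6n,8n,24n)$ with $n$ odd. It remains to show that $n=1$ when $A=4$.

For $w$ coprime to $6n$, let $x,y,z$ be the least positive square roots of $w^2$ modulo $6n$, $8n$, $24n$, respectively. The leading terms of \eqref{eq:conj} give $4x^2=3y^2+z^2$. All odd squares are $1$ modulo $8$, so $x=z$, and therefore $y=z$.

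If $3\mid n$, take $w=8n+1$. Then $w^2-1=16n(4n+1)$ is divisible by $8n$ but not by $24n$, so $y=1\neq z$, a contradiction. Hence $3\nmid n$, and we may take $w=8n+3$. Now $y\leq3$, and $y=z$ is coprime to $6$, so $y=1$. This says that $9\equiv1\pmod{8n}$. So $n=1$, and the triple is $(6,8,24)$.

\subsection{The listed identities hold.}
Suppose that $a$ is even and $8\nmid a$. Since odd squares are $1$ modulo $8$, the conditions $x^2\equiv1\pmod a$ and $x^2\equiv1\pmod{2a}$ are equivalent. Hence
$$f_a(q)=f_{2a}(q^2)\equiv f_{2a}(q)^2\pmod 2,$$
which proves both infinite families. It also reduces $(6,8,24)$ to $(8,12,24)$, since the latter identity gives $f_8f_{24}\equiv f_{12}f_{24}^2\equiv f_{12}^2\equiv f_6$. We treat the other seven triples together, using an auxiliary modulus $h$.
$$\begin{array}{l|c|c}
(a,b,c)&(A,B,C)&h\\ \hline
(4,6,12),\ (8,12,24),\ (16,24,48)&(3,2,1)&3\\
(10,12,60),\ (20,24,120)&(6,5,1)&3\\
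(15,24,40)&(8,5,3)&4\\
(21,24,168)&(8,7,1)&4
\end{array}$$
In each row $A=B+C$, $h\mid A$, $A\mid 2h$ and $B\mid a$.

Fix $n\geq0$ and put $N=an+1$. The equation $(y^2-1)/b+(z^2-1)/c=n$ is equivalent to
\begin{equation}\label{eq:form}
By^2+Cz^2=AN.
\end{equation}
If the first fraction is an integer, so is the second. As $b\in\{6,12,24\}$, this happens exactly when $\gcd(y,6)=1$. Every integer solution of \eqref{eq:form} has the following properties.
\begin{itemize}
\item[(i)] $B\nmid z$, because $B>1$ is coprime to $AN$.
\item[(ii)] If $h=3$ then $y$ is odd, since otherwise $z^2\equiv AN\equiv 2$ or $3\pmod4$. If $h=4$ then $3\nmid y$, since otherwise $Cz^2\equiv 8N\equiv2\pmod3$ with $C\in\{1,3\}$.
\item[(iii)] $y^2\equiv z^2\pmod h$, because $B\equiv-C$ is a unit modulo $h$.
\end{itemize}
By (ii), the coefficient $r(n)$ of $q^n$ in $f_bf_c$ is the number of positive solutions of \eqref{eq:form} with $\gcd(y,h)=1$.

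Let $X$ be the finite set of integer solutions of \eqref{eq:form} with $y\equiv z\pmod h$, where $(y,z)$ is identified with $(-y,-z)$. We find the parity of $|X|$ in two ways.

First, the units modulo $h$ are the two distinct classes $\pm1$. So by (iii), for each solution counted by $r(n)$, exactly one of $(y,z)$ and $(y,-z)$ lies in $X$. Thus $X$ has exactly $r(n)$ elements with $\gcd(y,h)=1$. For the other elements, $z$ is a nonunit modulo $h$, so $z\equiv-z\pmod h$. They are paired off by the involution $(y,z)\mapsto(y,-z)$, which has no fixed point because $yz\neq0$ by (i) and (ii). Hence $|X|\equiv r(n)\pmod2$.

Second, consider the linear map
$$\sigma(y,z)=(s-y,\ s-z),\qquad s=\frac{2(By+Cz)}{A}=2y+\frac{2C(z-y)}{A}.$$
Since $A=B+C$, it preserves both $s$ and $By^2+Cz^2$. When $y\equiv z\pmod h$, the number $s$ is an integer because $A\mid2h$, and $s-y\equiv s-z\pmod h$. So $\sigma$ is an involution of $X$. If $\sigma(y,z)=(-y,-z)$, then $By=-Cz$ and $B\mid z$, contrary to (i). Also $\sigma(y,z)=(y,z)$ exactly when $y=z$, and then \eqref{eq:form} reads $y^2=N$. So $\sigma$ has one fixed point on $X$ if $N$ is a square, and none otherwise.

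Therefore $r(n)$ is odd if and only if $an+1$ is a square. This is the congruence $f_a\equiv f_bf_c\pmod2$, and the proof of Theorem \ref{thm:main} is complete. \qed

\begin{thebibliography}{9}
\bibitem{BM} C. Ballantine and M. Merca, \emph{Parity of sums of partition numbers and squares in arithmetic progressions}, Ramanujan J. \textbf{44} (2017), 617--630.
\bibitem{HZ} L. Hong and S. Zhang, \emph{Proof of the Ballantine-Merca Conjecture and theta function identities modulo $2$}, arXiv:2101.09846 (2021).
\bibitem{Monsky} P. Monsky, \emph{The reciprocals of some characteristic $2$ ``theta series''}, arXiv:1107.4137 (2011).
\bibitem{Zagier} D. Zagier, \emph{A one-sentence proof that every prime $p\equiv1\pmod 4$ is a sum of two squares}, Amer. Math. Monthly \textbf{97} (1990), 144.
\end{thebibliography}
\end{document}
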